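\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,tikz-cd}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Bim}{\mathsf{Bim}}
\newcommand{\Br}{\mathsf{Br}}
\newcommand{\dgCAT}{\mathrm{dg}\mathcal{CAT}}
\newcommand{\SPAN}{\mathrm{SPAN}_2^+}
\newcommand{\Mspan}{\M\text{-}\mathrm{span}^2}
\newcommand{\MSpan}{\M\text{-}\mathrm{Span}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Barr}{Bar}

\newtheorem{theorem}{Theorem}[section]
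\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Coherent lax functoriality]{Coherent lax functoriality of Hochschild cochain complex on all bimodule morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Wang made the Hochschild cochain complex into a lax functor on the bicategory of dg categories, dg bimodules and isomorphisms in derived categories of bimodules. They conjectured that it extends to all morphisms once the target is enlarged to a tricategory of spans. We construct such an extension, with all higher coherences and over any commutative ring, as a lax functor on the $(\infty,2)$-category of dg categories and bimodules. We compute the fibres of its constraints, and we prove that no extension with values in a bicategory of spans exists.
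\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work over a commutative ring $k$. All dg categories are small and have cofibrant Hom complexes. The latter condition is automatic over a field, and can always be achieved up to quasi-equivalence.

A dg functor need not induce a map between Hochschild cochain complexes. Keller observed that a fully faithful one does. He also compared the complexes $C(\A)$ and $C(\B)$ of two dg categories related by a bimodule $X$, using the upper triangular matrix dg category $\T_X$ (Ref.~\cite{Keller03}). Lowen extended the first observation to cartesian functors of map-graded linear categories (Ref.~\cite{Lowen}). For the center of an algebra, Davydov, Kong and Runkel obtained a lax functor with values in cospans, and conjectured a lift to tricategories (Ref.~\cite{DKR11,DKR15}). In 2025, Han and Wang proved that, over a field, the assignments
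\[
\A\longmapsto C(\A),\qquad X\longmapsto\big(C(\A)\leftarrow C(\T_X)\to C(\B)\big)
\]
belong to a lax functor from a bicategory $\dgCAT$ of dg categories to a bicategory of spans of $B_\infty$-algebras (Ref.~\cite[Theorems 4.1 and 4.4]{HW}). To our knowledge this is the strongest result of its kind so far.

Two questions remain. First, the 2-cells of $\dgCAT$ are only the \emph{isomorphisms} in derived categories of bimodules. Can one use the bicategory $\dgCAT^+$ whose Hom categories are the whole derived categories? In \cite[Remark 4.5]{HW} it is conjectured that one can, with a tricategory of spans as target. Second, the lax functor of \cite{HW} is defined on homotopy categories. Does it come from a homotopy coherent one?

We answer both questions. Let $\M$ be the $\infty$-category of $B_\infty$-algebras, as in \cite{HW}, or that of $E_2$-algebras over an arbitrary $k$. The precise setting is in Subsection~\ref{Sub-Target}.

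\begin{enumerate}
\item The Hochschild cochain complex is a normal lax functor from the $(\infty,2)$-category of dg categories, bimodules and all their morphisms to the triple $\infty$-category of spans of spans in $\M$ (Theorem~\ref{Thm-Main}).
\item It induces a lax functor from $\dgCAT^+$ to a tricategory $\MSpan^3_{\le}$ (Theorem~\ref{Thm-Bicat}). On invertible 2-cells this is the lax functor of Han and Wang (Remark~\ref{Rem-HW}).
\item The fibres of the constraints have explicit formulas (Theorem~\ref{Thm-Defect}). For example, the constraint for composable bimodule morphisms $f$ and $g$ has fibre $\RHom(\cone f,\cone g)[-2]$.
\item The third categorical level is necessary. No lax functor from $\dgCAT^+$ to the bicategory of spans and spans of spans has the above values on objects and 1-cells (Theorem~\ref{Thm-NoGo}).
\end{enumerate}

The following commutative square relates the old and the new lax functor.
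\[
\begin{tikzcd}
\dgCAT \arrow[r,hook] \arrow[d,"\text{\cite{HW}}"'] & \dgCAT^+ \arrow[d,"\ref{Thm-Bicat}"] \\
\Mspan \arrow[r] & \MSpan^3_{\le}
\end{tikzcd}
\]
The conjecture in \cite{HW} does not specify the tricategory or the notion of lax functor, and Theorem~\ref{Thm-Bicat} is the precise form that we prove. It records only the existence of 3-cells. Theorem~\ref{Thm-Main} keeps the 3-cells themselves and all coherences among them.

Our method is to attach a single dg category, graded by a product of posets, to a whole diagram of bimodules and bimodule morphisms. Its Hochschild cochain complex depends strictly functorially on the diagram, so no coherence data have to be chosen. What remains is a Segal condition in each direction, and both follow from Proposition~\ref{Prop-Segal}. Such dg categories go back to the diagram algebras of Gerstenhaber and Schack \cite{GS}, to Keller's $\T_X$, and to Lowen's generalized arrow categories. The smallest cases of our diagrams, and the subalgebra $\hat C$, occur in \cite{HW}. The passage from Segal objects to lax functors into spans is due to Haugseng \cite{Hau21}. The proofs do not rely on the results of \cite{HW}.

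Section 2 contains the computations with Hochschild cochain complexes. Section 3 constructs the sources and targets. Section 4 proves the four theorems. One computation is postponed to an appendix.

\section{Hochschild cochain complexes of graded dg categories}

In this section, we attach brace algebras to diagrams of bimodules and establish their Segal properties.

\subsection{Dg bimodules and graded dg categories}

Our reference for dg categories is \cite{Keller06}. We write ${}_x\T_y$ for the complex of morphisms from $y$ to $x$, and ${}_aX_b$ for the components of a bimodule. Thus composition has the form ${}_x\T_y\otimes{}_y\T_z\to{}_x\T_z$.

\medskip\noindent{\bf Right cofibrant bimodules.}
Let $\mathbf D(\A,\B)$ be the derived $\infty$-category of dg $\A$-$\B$-bimodules and $\D(\A,\B)$ its homotopy category. Put
\[
E(X,X'):=\RHom_{\A^\op\otimes\B}(X,X').
\]
A bimodule $X$ is \emph{right cofibrant} if each right $\B$-module ${}_aX$ is cofibrant in the projective model structure. Cofibrant bimodules and the identity bimodule $I_\A$ are right cofibrant. The components of a right cofibrant bimodule are cofibrant complexes.

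Tensoring with a right cofibrant bimodule is a left Quillen functor on right modules, and cofibrant modules are h-flat. Hence right cofibrant bimodules are closed under tensor products. On them, the tensor product preserves quasi-isomorphisms in each variable and computes $\otimes^{\mathbf L}$.

\medskip\noindent{\bf Brace algebras.}
The Hochschild cochain complex of a dg category $\T$ is
\[
C(\T)=\prod_{r\ge0}\ \prod_{x_0,\dots,x_r}\Hom_k\big(s\,{}_{x_0}\T_{x_1}\otimes\cdots\otimes s\,{}_{x_{r-1}}\T_{x_r},\ {}_{x_0}\T_{x_r}\big).
\]
With the usual differential, cup product and braces, it is a brace $B_\infty$-algebra, or \emph{brace algebra} for short (Ref.~\cite[5.2]{GJ}). Let $\Br$ be the category of brace algebras and strict morphisms.

\medskip\noindent{\bf Graded dg categories.}
Let $P$ be a finite poset. A \emph{$P$-graded dg category} $\T$ has a set of objects over each $p\in P$, a cofibrant complex ${}_x\T_y$ whenever $x$ lies over $p$, $y$ lies over $q$ and $p\le q$, and an associative unital composition. We regard it as a dg category by setting all other Hom complexes equal to zero. It has fibres $\T_p$ and $\T_p$-$\T_q$-bimodules $\T_{pq}$, with $\T_{pp}=I_{\T_p}$.

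For a monotone map $\phi:Q\to P$, the $Q$-graded dg category $\phi^*\T$ is given by $(\phi^*\T)_q=\T_{\phi q}$ and $(\phi^*\T)_{qq'}=\T_{\phi q,\phi q'}$ for $q\le q'$. For a subposet $Q$ we write $\T|_Q$. The next lemma is the dg version of a result in \cite{Lowen}.

\begin{lemma}\label{Lem-Pullback}
A monotone map $\phi:Q\to P$ induces a morphism $\phi^*:C(\T)\to C(\phi^*\T)$ in $\Br$, compatibly with identities and compositions. The restriction $C(\T)\to C(\T|_Q)$ to a subposet is surjective.
\end{lemma}

\begin{proof}
Only strings $x_0,\dots,x_r$ lying over weakly increasing sequences contribute to a Hochschild cochain complex. Such a string in $\phi^*\T$ determines one in $\T$, with the same Hom complexes and compositions. Define the component of $\phi^*c$ at the former string to be the component of $c$ at the latter.

The value of a differential, cup product or brace at a string depends only on these Hom complexes and compositions, and on components at strings obtained by deleting or repeating entries. Hence $\phi^*$ commutes with all operations. It is clearly functorial in $\phi$, and for a subposet it is a projection of a product.
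\end{proof}

\medskip\noindent{\bf Decomposition by support.}
For a nonempty chain $S=\{p_0<\dots<p_r\}$ in $P$, let $C_S$ be the factor of $C(\T)$ indexed by the strings whose image in $P$ is exactly $S$. Then $C(\T)=\bigoplus_SC_S$ as a graded module. The differential has blocks $C_S\to C_S$ and $C_{S\setminus\{p\}}\to C_S$, and no others. The first block makes $C_S$ a complex.

Let $\Barr(\A)\to I_\A$ be the two-sided bar resolution, and put
\[
R_S:=\Barr(\T_{p_0})\otimes\T_{p_0p_1}\otimes\Barr(\T_{p_1})\otimes\cdots\otimes\T_{p_{r-1}p_r}\otimes\Barr(\T_{p_r}),
\]
with tensor products taken over the fibres. The filtration of $R_S$ by bar length is graded split, and its subquotients are sums of free bimodules on cofibrant complexes. So $R_S$ is a cofibrant bimodule. Sorting the entries of a string according to the fibre in which they lie gives
\begin{equation}\label{Eq-Support}
C_S\cong\Hom_{\T_{p_0}^\op\otimes\T_{p_r}}(R_S,\T_{p_0p_r})[-r].
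\end{equation}
The block $C_{S\setminus\{p_i\}}\to C_S$ comes from the term of the differential that deletes the only entry over $p_i$. Up to sign, it has the following description.

\begin{enumerate}
\item[(a)] If $0<i<r$, it is precomposition with the map $R_S\to R_{S\setminus\{p_i\}}$ induced by augmentation and composition,
\begin{equation}\label{Eq-Mult}
\T_{p_{i-1}p_i}\otimes\Barr(\T_{p_i})\otimes\T_{p_ip_{i+1}}\longrightarrow\T_{p_{i-1}p_{i+1}}.
\end{equation}
\item[(b)] If $i=0$, it tensors a cochain on the left with the identity of $\T_{p_0p_1}$, and then composes in $\T$. The case $i=r$ is symmetric.
\end{enumerate}

For example, let $\T_X$ be the $[1]$-graded dg category with fibres $\A,\B$ and bimodule $X$. We recover Keller's triangle
\begin{equation}\label{Eq-Keller}
C(\T_X)\longrightarrow C(\A)\oplus C(\B)\xrightarrow{(\alpha_X,-\beta_X)}E(X,X)\longrightarrow,
\end{equation}
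where $\alpha_X$ and $\beta_X$ are induced by $-\otimes^{\mathbf L}_\A X$ and $X\otimes^{\mathbf L}_\B-$ (Ref.~\cite[4.5]{Keller03}). If $X$ is invertible under $\otimes^{\mathbf L}$, then $\alpha_X$ and $\beta_X$ are isomorphisms. In that case both restrictions from $C(\T_X)$ are surjective quasi-isomorphisms.

\subsection{The Segal property}

Call an $[n]$-graded dg category \emph{multiplicative} if the composition $\T_{ij}\otimes^{\mathbf L}_{\T_j}\T_{jl}\to\T_{il}$ is a quasi-isomorphism for all $i<j<l$. For $n=2$, the following proposition is essentially \cite[Lemma 2.6]{HW}.

\begin{proposition}\label{Prop-Segal}
If $\T$ is a multiplicative $[n]$-graded dg category and $n\ge1$, then
\[
C(\T)\longrightarrow C(\T|_{\{0,1\}})\times_{C(\T_1)}\cdots\times_{C(\T_{n-1})}C(\T|_{\{n-1,n\}})
\]
is a surjective quasi-isomorphism.
\end{proposition}

\begin{proof}
Put $w(S)=\max S-\min S$. The map is the projection onto the $C_S$ with $w(S)\le1$, so its kernel is the sum of the $C_S$ with $w(S)\ge2$. For such an $S$, let $p=\min S+1$, and put $S^+=S\cup\{p\}$ and $S^-=S\setminus\{p\}$. Since $\min S<p<\max S$, this partitions the chains with $w(S)\ge2$ into pairs $\{S^-,S^+\}$.

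Adding an element to $S$ either stays within its pair, or increases $w(S)$, or preserves $w(S)$ and increases $|S^+|$. The lexicographic order on $(w(S),|S^+|)$ therefore defines a finite filtration of the kernel by subcomplexes. Each subquotient is a direct sum of total complexes of blocks $C_{S^-}\to C_{S^+}$.

These blocks are of type (a). The source of \eqref{Eq-Mult} computes the derived tensor product, so \eqref{Eq-Mult} is a quasi-isomorphism. The map $R_{S^+}\to R_{S^-}$ is obtained by tensoring it on the left with $R_{\{\min S\}}$ and on the right with $R_{\{q\in S\,:\,q>p\}}$. Both are cofibrant bimodules, hence h-flat on each side. Thus $R_{S^+}\to R_{S^-}$ is a quasi-isomorphism of cofibrant bimodules. By \eqref{Eq-Support}, each block is a quasi-isomorphism, and the kernel is acyclic.
\end{proof}

\subsection{Hochschild cochain complex of a diagram of bimodules}

We now define the diagrams on which the lax functor will be evaluated.

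\medskip\noindent{\bf Category $\Bim_n$.}
An object of $\Bim_n$ is an $[n]$-graded dg category, with fibres $\A_i$ and bimodules $X_{ij}$, such that all $X_{ij}$ are right cofibrant and all compositions $X_{ij}\otimes_{\A_j}X_{jl}\to X_{il}$ are isomorphisms. Morphisms exist only between objects with the same fibres. A morphism is a family of closed bimodule maps $f_{ij}$ of degree zero, compatible with composition, with $f_{ii}$ the identity. It is a \emph{weak equivalence} if all $f_{ij}$ are quasi-isomorphisms. Pullback makes $[n]\mapsto\Bim_n$ a strict simplicial object in categories.

\medskip\noindent{\bf Dg category $\T_\sigma$.}
Let $Q$ be a finite connected poset and $\sigma:Q\to\Bim_n$ a functor. Write $\sigma(q)=(\A_i,X^q_{ij})$. Define the $([n]\times Q)$-graded dg category $\T_\sigma$ by
\[
(\T_\sigma)_{(i,q)}=\A_i,\qquad(\T_\sigma)_{(i,q),(j,q')}=X^{q'}_{ij}\quad(i\le j,\ q\le q').
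\]
Its composition is
\[
X^{q'}_{ij}\otimes X^{q''}_{jl}\longrightarrow X^{q''}_{ij}\otimes X^{q''}_{jl}\longrightarrow X^{q''}_{il},
\]
where the first map is given by $\sigma(q'\le q'')$. It is associative and unital because $\sigma$ is a functor to $\Bim_n$. For monotone maps $\alpha:[n']\to[n]$ and $\beta:Q'\to Q$, we have
\begin{equation}\label{Eq-Natural}
\T_{\alpha^*\sigma\beta}=(\alpha\times\beta)^*\T_\sigma.
\end{equation}
The restriction of $\T_\sigma$ to $\{i\}\times Q$ is the pullback $\A_i[Q]$ of $\A_i$ along $Q\to[0]$.

Any projection of the grading poset gives a coarser grading on the same dg category, and hence the same Hochschild cochain complex.

\begin{lemma}\label{Lem-Mult}
Let $\sigma:Q\to\Bim_n$ be as above.
\begin{enumerate}
\item As an $[n]$-graded dg category, $\T_\sigma$ is multiplicative.
\item If $Q=Q'\times[m]$, then $\T_\sigma$ is multiplicative as an $[m]$-graded dg category.
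\item If moreover $\sigma$ sends all morphisms in the $[m]$-direction to weak equivalences, then $C(\T_\sigma)\to C(\T_{\sigma|Q'\times\{s\}})$ is a quasi-isomorphism for every $s\in[m]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The fibres are the $\A_i[Q]$. Denote the bimodules by $\X_{ij}$. Fix an object $(u,c)$ of $\A_l[Q]$. The left $\A_j[Q]$-module $(\X_{jl})_{(u,c)}$ has value ${}_b(X^u_{jl})_c$ at $(q,b)$ if $q\le u$, and zero otherwise. So it is induced from $(X^u_{jl})_c$ along the functor $\A_j\to\A_j[Q]$, $b\mapsto(u,b)$, and this induction functor is exact. It follows that
\[
{}_{(q,a)}\big(\X_{ij}\otimes^{\mathbf L}_{\A_j[Q]}\X_{jl}\big)_{(u,c)}\simeq
\begin{cases}
{}_a\big(X^u_{ij}\otimes^{\mathbf L}_{\A_j}X^u_{jl}\big)_c,& q\le u,\\
0,&\text{otherwise.}
\end{cases}
\]
Under this identification the map to $\X_{il}$ is the composition in $\sigma(u)$, which is a quasi-isomorphism.

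(2) The fibres are $\mathcal U^s=\T_{\sigma|Q'\times\{s\}}$. They have the same objects, and $\sigma$ gives dg functors $\mathcal U^s\to\mathcal U^t$ for $s\le t$. The $\mathcal U^s$-$\mathcal U^t$-bimodule of $\T_\sigma$ is $\mathcal U^t$, with left action through this functor. It is right representable, so for $s<t<u$ the composition is the isomorphism $\mathcal U^t\otimes^{\mathbf L}_{\mathcal U^t}\mathcal U^u\simeq\mathcal U^u$.

(3) The dg functors in (2) are now quasi-equivalences, so the bimodules are invertible. By \eqref{Eq-Keller}, every map in the fibre product of Proposition~\ref{Prop-Segal} is a surjective quasi-isomorphism. Hence so is the projection of this fibre product to any $C(\mathcal U^s)$.
\end{proof}

\medskip\noindent{\bf Cells and the brace algebra $\hat C(\sigma)$.}
An \emph{$(n,m,p)$-cell} is a functor $\sigma:Q=[m]\times[p]\to\Bim_n$ that sends all morphisms in the $[p]$-direction to weak equivalences. The cells form a trisimplicial set $N$. Let $\mathsf E$ be its category of elements. The objects of $\mathsf E$ are the cells, and there is one morphism $\sigma\to(\alpha,\beta,\gamma)^*\sigma$ for each triple of simplicial operators.

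Let $\theta:C(\A)\to C(\A[Q])$ be the pullback along $Q\to[0]$. Restriction to a vertex of $Q$ is a left inverse of $\theta$, and it is a quasi-isomorphism by Lemma~\ref{Lem-Mult}(3), applied to each factor of $Q$. Thus $\theta$ is an injective quasi-isomorphism. The same holds for any finite product $Q$ of linear orders. For a cell $\sigma$, put
\[
\hat C(\sigma):=C(\T_\sigma)\times_{\prod_iC(\A_i[Q])}\prod_iC(\A_i)\ \subseteq\ C(\T_\sigma).
\]

\begin{proposition}\label{Prop-Strict}
The assignment $\sigma\mapsto\hat C(\sigma)$ is a functor $\mathsf E\to\Br$. It sends morphisms given by injective operators to surjections, and it has the following properties.
\begin{enumerate}
\item If $n=0$, then $\hat C(\sigma)=C(\A_0)$. If $m=p=0$, then $\hat C(\sigma)=C(\T_\sigma)$.
\item The Segal maps in the $[n]$-direction and in the $[m]$-direction are quasi-isomorphisms. That is, $\hat C(\sigma)$ maps quasi-isomorphically to the fibre product of its values on the edges $\{i-1,i\}$ over its values on the vertices, in either direction.
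\item Every morphism $\sigma\to(1,1,\gamma)^*\sigma$ is sent to a quasi-isomorphism.
\item Let $\epsilon:[1]\to[0]$. The map $\hat C(\sigma)\to\hat C((\epsilon,1,1)^*\sigma)$, for $n=0$, and the map $\hat C(\sigma)\to\hat C((1,\epsilon,1)^*\sigma)$, for $m=0$, are quasi-isomorphisms.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{Eq-Natural} and Lemma~\ref{Lem-Pullback}, $\sigma\mapsto C(\T_\sigma)$ is a functor. A pullback of a cochain of the form $\theta(c)$ is again of this form, so $\hat C$ is a subfunctor. As a graded module, $\hat C(\sigma)$ is the product of the $C(\A_i)$ and of those $C_S$ with $S$ not contained in any $\{i\}\times Q$. Injective operators therefore induce projections. Statement (1) is immediate.

The inclusion $\hat C(\sigma)\subseteq C(\T_\sigma)$ is the base change of a quasi-isomorphism along a surjection, so it is a quasi-isomorphism. Fibre products along surjections preserve quasi-isomorphisms. Hence it suffices to prove (2)--(4) with $C(\T_\sigma)$ in place of $\hat C(\sigma)$.

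Statement (2) follows from Proposition~\ref{Prop-Segal} and Lemma~\ref{Lem-Mult}(1),(2). For (3), restrict to a vertex of the source of $\gamma$, and use Lemma~\ref{Lem-Mult}(3) and the 2-out-of-3 property. In (4), the first map is $C(\A[Q])\to C(\A[[1]\times Q])$, which is compatible with the two quasi-isomorphisms $\theta$. The second is a section of a restriction that is a quasi-isomorphism by Lemma~\ref{Lem-Mult}(3).
\end{proof}

We use the following notation for cells with $p=0$. The bimodules $X,X',X''$ are $\A$-$\B$-bimodules, and $Y,Y'$ have left dg category $\B$.
\[
\begin{array}{c|l|l}
(n,m)&\text{cell}&\text{value of }\hat C\\ \hline
(1,0)&X&C(\T_X)\\
(2,0)&X,\ Y,\ X\otimes_\B Y&C(\T_{X,Y})\\
(1,1)&f:X\to X'&\hat C(f)\\
(1,2)&X\xrightarrow{f}X'\xrightarrow{g}X''&\hat C(f;g)\\
(2,1)&f:X\to X',\ g:Y\to Y',\ f\otimes g&\hat C(f,g)
\end{array}
\]

The last lemma of this section will be used to compute the constraints.

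\begin{lemma}\label{Lem-Delete}
Let $\sigma=(X^0\to\dots\to X^m)$ be a $(1,m,0)$-cell with $m\ge1$, and put $X^{-1}=X^{m+1}=0$. Let $d_r\sigma$ be obtained by omitting $X^r$. The kernel of $\hat C(\sigma)\to\hat C(d_r\sigma)$ is isomorphic in $\D(k)$ to
\[
E\big(\cone(X^{r-1}\to X^r),\ \cone(X^r\to X^{r+1})\big)[-2].
\]
\end{lemma}

\begin{proof}
See Appendix~\ref{App}.
\end{proof}

\section{Constructions of higher categories}

In this section, we set up the sources and targets of our lax functors. Large categories are regarded as small in a larger universe.

\subsection{Lax functors}

For a functor $F:\Delta^\op\times\Delta^\op\to\mathrm{Cat}_\infty$, let $\int F\to\Delta^\op\times\Delta^\op$ be the associated cocartesian fibration. A map in $\Delta$ is \emph{inert} if it is the inclusion of an interval.

Suppose that $F$ and $F'$ satisfy the Segal condition in both variables. A \emph{lax functor} $F\to F'$ is a functor $\int F\to\int F'$ over $\Delta^\op\times\Delta^\op$ that preserves cocartesian morphisms over pairs of inert maps. This is the notion of a morphism of generalized $\Delta^2$-$\infty$-operads (Ref.~\cite{Hau17}). A lax functor is \emph{normal} if it also preserves cocartesian morphisms over pairs of surjections. The morphisms over the two inner face maps $[1]\to[2]$ give constraints for horizontal and for vertical composition. The other morphisms encode all their coherences.

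\subsection{Higher categories of dg categories}

Let $K_{n,m}:=|N_{n,m,\bullet}|$. This is the classifying space of the category of functors $[m]\to\Bim_n$ and objectwise weak equivalences.

\begin{lemma}\label{Lem-Source}
Restriction to the bimodules $X_{i-1,i}$ identifies $K_{n,\bullet}$ with the complete Segal space of the $\infty$-category
\[
\coprod_{\A_0,\dots,\A_n}\mathbf D(\A_0,\A_1)\times\cdots\times\mathbf D(\A_{n-1},\A_n).
\]
\end{lemma}

\begin{proof}
Restriction is an equivalence from $\Bim_n$ to the corresponding coproduct of products of categories of right cofibrant bimodules. It preserves and reflects weak equivalences, since tensor products of such bimodules preserve quasi-isomorphisms. Functorial cofibrant replacement is inverse, up to natural quasi-isomorphism, to the inclusion of right cofibrant bimodules into all bimodules. So we may use all bimodules.

Now apply the following theorem. For a model category $\mathsf M$ with weak equivalences $W$, the simplicial space $[m]\mapsto|w\Fun([m],\mathsf M)|$ is a complete Segal space (Ref.~\cite{Rezk,Bergner}), and it presents $\mathsf M[W^{-1}]$ (Ref.~\cite[Theorem 3.8]{MG}).
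\end{proof}

\noindent{\bf $(\infty,2)$-category $\mathbf{dgCAT}$.}
By Lemma~\ref{Lem-Source}, $K$ is a 2-fold Segal space with a discrete set of objects. We denote it by $\mathbf{dgCAT}$. Its objects are the dg categories, its Hom $\infty$-categories are the $\mathbf D(\A,\B)$, and its composition is the derived tensor product.

\medskip\noindent{\bf Bicategories $\dgCAT^+$ and $\dgCAT$.}
Let $\dgCAT^+$ be the homotopy bicategory of $\mathbf{dgCAT}$. Its 1-cells are right cofibrant bimodules, composed by tensor product. Its 2-cells are all morphisms in the $\D(\A,\B)$. Thus its Hom categories are equivalent to the whole derived categories. Keeping only the invertible 2-cells gives $\dgCAT$, which over a field is biequivalent to the source bicategories of \cite[Theorems 4.1 and 4.4]{HW}.

\begin{lemma}\label{Lem-Loc}
The canonical functor $\mathsf E\to\int K$ is the localization at the morphisms $\sigma\to(1,1,\gamma)^*\sigma$. The same holds if $n$ and $\A_0,\dots,\A_n$ are fixed and only $m$ varies.
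\end{lemma}

\begin{proof}
We use the following case of \cite[Proposition 2.1.4]{Hinich16}. If a cocartesian fibration is localized at all its fibrewise morphisms, the result is the left fibration whose fibres are the groupoid completions of the original fibres.

The projection $\mathsf E\to\Delta^\op\times\Delta^\op$ is a cocartesian fibration. Its fibre over $([n],[m])$ is the category of elements of $N_{n,m,\bullet}$, whose groupoid completion is naturally $K_{n,m}$. This proves the first claim, and the same argument proves the second.
\end{proof}

\subsection{Higher categories of spans}\label{Sub-Target}

We first fix the algebras in which spans are formed.

\medskip\noindent{\bf $\infty$-category $\M$.}
Fix a dg operad $\mathcal P$ with a morphism to the brace operad. We require that $\mathcal P$-algebras form a model category whose weak equivalences are the quasi-isomorphisms and whose fibrations are the surjections. There are two main examples.

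\begin{enumerate}
\item The $B_\infty$-operad. Its model structure is the standing framework of \cite{Keller03,HW} over a field. For $k\supseteq\mathbb Q$ it is provided by \cite[Theorem 4.1.1]{Hinich97}.
\item For any $k$, the $E_2$-suboperad $\mathcal E_2$ of the Barratt--Eccles operad $\mathcal E$. It maps to the brace operad. The diagonal $\mathcal E_2\to\mathcal E_2\otimes\mathcal E$ and the action of $\mathcal E$ on the cochains of an interval provide path objects, and hence the model structure (Ref.~\cite{BF}).
\end{enumerate}

Let $\M$ be the localization of the category of $\mathcal P$-algebras at the quasi-isomorphisms. It has finite limits, and a morphism in $\M$ is an equivalence if and only if it is invertible in $\D(k)$. All $\mathcal P$-algebras are fibrant. So the functor $\Br\to\M$ preserves finite products and pullbacks along surjections. We omit it from the notation.

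\medskip\noindent{\bf Triple $\infty$-category $\SPAN(\M)$.}
Let $\Sigma^n$ be the poset of nonempty intervals $[i,j]\subseteq[n]$, ordered by reverse inclusion. A monotone map $\alpha$ acts by $[i,j]\mapsto[\alpha i,\alpha j]$. A diagram $F:\Sigma^n\to\M$ is \emph{cartesian} if
\[
F[i,j]\longrightarrow F[i,i+1]\times_{F[i+1,i+1]}\cdots\times_{F[j-1,j-1]}F[j-1,j]
\]
is an equivalence for all $i<j$. Let $\SPAN(\M)_{n,m}$ be the full subcategory of $\Fun(\Sigma^n\times\Sigma^m,\M)$ on the diagrams that are cartesian in each variable. These subcategories are stable under simplicial operators and satisfy the Segal condition in $n$ and $m$ (Ref.~\cite[\S5]{Hau18}). The three directions of $\SPAN(\M)$ carry spans, spans of spans, and morphisms between these.

\medskip\noindent{\bf Bicategories $\Mspan$ and $\MSpan^2$.}
Both have the objects of $\M$ as objects. Their 1-cells from $x$ to $y$ are the objects of $\M_{/x\times y}$, composed by pullback. The 2-cells of $\Mspan$ are the homotopy classes of morphisms in $\M_{/x\times y}$. The 2-cells of $\MSpan^2$ are the equivalence classes of spans in $\M_{/x\times y}$. So $\MSpan^2$ is the homotopy bicategory of the $(\infty,2)$-category $\mathrm{Span}_2(\M)$ of \cite{Hau18}.

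Sending $h:P\to P'$ to $h_*:=[P=P\xrightarrow{h}P']$ defines a strict functor $\Mspan\to\MSpan^2$. We write horizontal composition $*$ in the same order as tensor products.

\medskip\noindent{\bf Tricategory $\MSpan^3_\le$.}
For parallel 2-cells $u,v$ of $\MSpan^2$, write $u\le v$ if there is a morphism of spans from $u$ to $v$. Since pullbacks are functorial, both compositions respect this preorder. We obtain a tricategory $\MSpan^3_\le$ with at most one 3-cell between any two parallel 2-cells.

A \emph{lax functor} $F$ from a bicategory to $\MSpan^3_\le$ consists of the usual data. These are values on objects, 1-cells and 2-cells, together with 2-cells $F^2_{X,Y}:FX*FY\to F(X*Y)$ and $F^0_\A:1_{F\A}\to F(1_\A)$. We require the following conditions.
\begin{enumerate}
\item[(L1)] $F(1_X)=1_{FX}$, and $F(g)\circ F(f)\le F(gf)$ for composable 2-cells.
\item[(L2)] $F^2_{X',Y'}\circ(Ff*Fg)\le F(f*g)\circ F^2_{X,Y}$ for $f:X\to X'$ and $g:Y\to Y'$.
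\item[(L3)] The usual lax associativity and lax unity diagrams commute.
\end{enumerate}
Any coherence condition on 3-cells holds automatically. With equalities in (L1) and (L2), this is the definition of a lax functor of bicategories.

\section{Lax functoriality on all bimodule morphisms}

In this section, we construct the lax functors and then determine how far they are from preserving compositions.

\subsection{Main lax functors}

For a cell $\sigma$, let $\sigma_{[i,j],[s,t]}$ be its restriction to $[i,j]\subseteq[n]$ and $[s,t]\subseteq[m]$.

\begin{theorem}\label{Thm-Main}
There is a normal lax functor $\CC:\mathbf{dgCAT}\to\SPAN(\M)$ that sends a cell $\sigma$ to the diagram
\[
F_\sigma:([i,j],[s,t])\longmapsto\hat C(\sigma_{[i,j],[s,t]}).
\]
In low dimensions it is given by the following data.
\begin{enumerate}
\item A dg category $\A$ is sent to $C(\A)$. Every cell with $n=0$ is sent to a constant diagram.
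\item A bimodule $X$ is sent to the span $C(\A)\leftarrow C(\T_X)\to C(\B)$.
\item An arbitrary bimodule morphism $f:X\to X'$ is sent to the span $C(\T_X)\leftarrow\hat C(f)\to C(\T_{X'})$ over $C(\A)\times C(\B)$.
\item The horizontal constraint is
\[
\CC^2_{X,Y}:\ C(\T_X)\times_{C(\B)}C(\T_Y)\xleftarrow{\ \sim\ }C(\T_{X,Y})\longrightarrow C(\T_{X\otimes_\B Y}).
\]
\item The vertical constraint is
\[
\CC^v_{f;g}:\ \hat C(f)\times_{C(\T_{X'})}\hat C(g)\xleftarrow{\ \sim\ }\hat C(f;g)\longrightarrow\hat C(gf).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) \emph{A strict functor.} Each $F_\sigma$ is a diagram $\Sigma^n\times\Sigma^m\to\Br$. Let $\sigma'=(\alpha,\beta,\gamma)^*\sigma$. The restrictions $[i,j]\to[\alpha i,\alpha j]$ of $\alpha$ and $[s,t]\to[\beta s,\beta t]$ of $\beta$, together with $\gamma$, define a morphism
\[
\sigma_{[\alpha i,\alpha j],[\beta s,\beta t]}\longrightarrow\sigma'_{[i,j],[s,t]}
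\]
in $\mathsf E$. These morphisms are natural in the intervals and compatible with composition of operators. Applying $\hat C$ gives natural transformations
\begin{equation}\label{Eq-Comparison}
(\alpha,\beta)^*F_\sigma\Longrightarrow F_{\sigma'}.
\end{equation}
They define an ordinary functor $\mathsf E\to\int\Fun(\Sigma^\bullet\times\Sigma^\bullet,\Br)$ over $\Delta^\op\times\Delta^\op$.

(2) \emph{Cartesian diagrams.} Compose this functor with the one induced by $\Br\to\M$. Apply Proposition~\ref{Prop-Strict}(2) to all the cells $\sigma_{[i,j],[s,t]}$. The fibre products there are taken along surjections, so they are pullbacks in $\M$. Hence $F_\sigma$ is cartesian in each variable, and we obtain $\mathsf E\to\int\SPAN(\M)$.

(3) \emph{Localization.} If $\alpha$ and $\beta$ are identities, then \eqref{Eq-Comparison} is an equivalence by Proposition~\ref{Prop-Strict}(3). By Lemma~\ref{Lem-Loc}, our functor factors through a functor
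\[
\CC:\int K\longrightarrow\int\SPAN(\M)
\]
over $\Delta^\op\times\Delta^\op$.

(4) \emph{Inert maps.} Every object of $\int K$ is equivalent to the image of a cell, and $\int K$ is a left fibration. So every morphism over $(\alpha,\beta)$ is equivalent to the image of some $\sigma\to(\alpha,\beta,1)^*\sigma$. Its image under $\CC$ is cocartesian exactly when \eqref{Eq-Comparison} is an equivalence. For inert $\alpha$ and $\beta$, this transformation is the identity. Thus $\CC$ is a lax functor.

(5) \emph{Normality.} Let $\alpha$ be surjective, and let $\beta$ and $\gamma$ be identities. Both sides of \eqref{Eq-Comparison} are cartesian, so it suffices to consider intervals $[i,j]$ with $j-i\le1$. Such an interval either maps bijectively to $[\alpha i,\alpha j]$ or is an edge collapsed to a point. The component is the identity in the first case, and a quasi-isomorphism by Proposition~\ref{Prop-Strict}(4) in the second. The same argument applies when $\beta$ is surjective and $\alpha$ is the identity. Composing the two cases proves normality.

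The listed data are the values of $F_\sigma$ on the smallest cells, and the transformations \eqref{Eq-Comparison} for the two inner face maps.
\end{proof}

We now pass to derived categories and prove the extension conjectured in \cite{HW}.

\begin{theorem}\label{Thm-Bicat}
There is a lax functor $\CC:\dgCAT^+\to\MSpan^3_\le$ with the following properties.
\begin{enumerate}
\item On objects, 1-cells and chain maps it is given by Theorem~\ref{Thm-Main}(1)--(3).
\item Its constraints are $(\CC^2_{X,Y})_*$ and the invertible 2-cell $\theta_*$, where $\theta:C(\A)\to C(\T_{I_\A})$.
\item Its restriction to $\dgCAT$ is the composite of a lax functor $G:\dgCAT\to\Mspan$ with $(-)_*$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $n$ and $\A_0,\dots,\A_n$. On cells with these fibres, $\hat C$ takes values in brace algebras over $\prod_iC(\A_i)$. By Lemma~\ref{Lem-Loc} and Proposition~\ref{Prop-Strict}(3), it induces a functor
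\begin{equation}\label{Eq-Slice}
\hat C:\int K_{n,\bullet}(\A_0,\dots,\A_n)\longrightarrow\M_{/\prod_iC(\A_i)}.
\end{equation}

(1) \emph{The lax functor $G$.} By Lemma~\ref{Lem-Source}, the fundamental groupoid of $K_{1,0}(\A,\B)$ is the maximal subgroupoid of $\D(\A,\B)$. So \eqref{Eq-Slice} defines $G$ on Hom categories, with $G(X)=C(\T_X)$. For an $(n,0,0)$-cell $\sigma$, define a 2-cell of $\Mspan$ by
\[
\mu_\sigma:\ G(X_{01})*\cdots*G(X_{n-1,n})\xleftarrow{\ \sim\ }\hat C(\sigma)\longrightarrow G(X_{0n}).
\]
For $n=1$ this is the identity, and for $n=0$ it is $\theta$. A weak equivalence in $\Bim_n$ is an $(n,0,1)$-cell, and applying $\hat C$ to this cell shows that $\mu$ is natural with respect to it. Weak equivalences and their inverses generate all isomorphisms in the derived categories, so $\mu$ is natural with respect to those too.

Put $G^2_{X,Y}=\CC^2_{X,Y}$ and $G^0_\A=\theta$. By naturality, a $(2,0,0)$-cell $\sigma$ with composition $c:X_{01}\otimes X_{12}\to X_{02}$ has $\mu_\sigma=G(c)\circ G^2_{X_{01},X_{12}}$.

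Let $\alpha:[n']\to[n]$ preserve both endpoints. The map $\hat C(\sigma)\to\hat C(\alpha^*\sigma)$ commutes with the restrictions to the edges of $\alpha^*\sigma$ and to its long edge. Therefore
\[
\mu_\sigma=\mu_{\alpha^*\sigma}\circ\big(\mu_{\sigma|[\alpha0,\alpha1]}*\cdots*\mu_{\sigma|[\alpha(n'-1),\alpha n']}\big).
\]
For the two such injections $[2]\to[3]$, this identifies both sides of the lax associativity diagram with $\mu_\sigma$. For the two surjections $[2]\to[1]$, it gives the lax unity diagrams. Thus $G$ is a lax functor. Since $\theta$ is a quasi-isomorphism, $G^0$ is invertible.

(2) \emph{Arbitrary 2-cells.} By Lemma~\ref{Lem-Source}, the fibre of $K_{1,1}\to K_{1,0}\times K_{1,0}$ over $(X,X')$ is the mapping space from $X$ to $X'$ in $\mathbf D(\A,\B)$. A point $f$ of this fibre comes with morphisms to $X$ and $X'$ in $\int K_{1,\bullet}(\A,\B)$. Applying \eqref{Eq-Slice} gives a span from $G(X)$ to $G(X')$ over $C(\A)\times C(\B)$. A path in the fibre gives an equivalence of spans. So the class $\CC(f)$ of this span depends only on the morphism $f$ in $\D(\A,\B)$.

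Transporting $f$ along paths in $K_{1,0}$ changes the legs of the span by the equivalences that $G$ assigns to these paths. Hence, for isomorphisms $w$ and $w'$,
\begin{equation}\label{Eq-Transport}
\CC(w'fw)=G(w')_*\circ\CC(f)\circ G(w)_*.
\end{equation}
By Proposition~\ref{Prop-Strict}(4), the map $C(\T_X)\to\hat C(1_X)$ is an equivalence of spans, so $\CC(1_X)=1$. Then \eqref{Eq-Transport} gives $\CC(w)=G(w)_*$. This proves property (3). It also proves (L3), since associators and unitors are invertible.

(3) \emph{Condition {\rm(L1)}.} Every composable pair in $\D(\A,\B)$ is isomorphic to a pair of chain maps between cofibrant bimodules. By \eqref{Eq-Transport}, we may assume that $f$ and $g$ are chain maps. Then $\CC^v_{f;g}$ is a morphism of spans, so $\CC(g)\circ\CC(f)\le\CC(gf)$.

(4) \emph{Condition {\rm(L2)}.} By \eqref{Eq-Transport} and the naturality of $G^2$, we may again assume that $f:X\to X'$ and $g:Y\to Y'$ are chain maps. Identify $G(X)*G(Y)$ with $C(\T_{X,Y})$. By Proposition~\ref{Prop-Strict}(2), the left side of (L2) is represented by
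\[
C(\T_{X,Y})\longleftarrow\hat C(f,g)\longrightarrow C(\T_{X'\otimes Y'}).
\]
The right side is represented by
\[
C(\T_{X,Y})\longleftarrow C(\T_{X,Y})\times_{C(\T_{X\otimes Y})}\hat C(f\otimes g)\longrightarrow C(\T_{X'\otimes Y'}).
\]
Restricting to $m=0$ and to the edge $\{0,2\}\subseteq[2]$ gives a map
\[
\chi_{f,g}:\hat C(f,g)\longrightarrow C(\T_{X,Y})\times_{C(\T_{X\otimes Y})}\hat C(f\otimes g).
\]
It commutes with both legs because $\hat C$ is a functor on $\mathsf E$. This proves (L2).
\end{proof}

\begin{remark}\label{Rem-HW}
Theorem~\ref{Thm-Bicat} contains the main theorem of \cite{HW}. Let $k$ be a field and $\mathcal P$ the $B_\infty$-operad. The 2-cells of the target bicategory of \cite{HW} are classes of diagrams $P\leftarrow R\to P'$ over $x\times y$ whose left leg is an acyclic fibration. Inverting that leg gives a pseudofunctor to $\Mspan$.

When $P'\to x\times y$ is surjective, this pseudofunctor is bijective on 2-cells from $P$ to $P'$. This is the usual description of morphisms into a fibrant object in the homotopy category of a model category, applied to algebras over $x\times y$. All data and axioms of $G$ concern 2-cells with target $C(\T_X)$, which surjects onto $C(\A)\times C(\B)$. So $G$ lifts to the bicategory of \cite{HW}. For a quasi-isomorphism $f$, our $\hat C(f)$ is their $\hat C(\T_f)$. The constraints are also given by their formulas, after replacing $I_\A$ by a cofibrant resolution.
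\end{remark}

\subsection{The constraints and the necessity of 3-cells}

Fibres below are taken in $\D(k)$. A morphism in $\M$ is an equivalence exactly when its fibre vanishes. So the next theorem gives necessary and sufficient conditions for each constraint to be invertible.

\begin{theorem}\label{Thm-Defect}
The following statements hold for right cofibrant bimodules and chain maps between them.
\begin{enumerate}
\item The fibre of $\CC^2_{X,Y}$ is the total fibre of the square
\[
\begin{tikzcd}[column sep=large]
C(\B)\arrow[r,"\alpha_Y"]\arrow[d,"\beta_X"']&E(Y,Y)\arrow[d,"X\otimes-"]\\
E(X,X)\arrow[r,"-\otimes Y"]&E(X\otimes_\B Y,X\otimes_\B Y).
\end{tikzcd}
\]
\item The fibre of $\CC^v_{f;g}$ is $E(\cone f,\cone g)[-2]$.
\item For $f:X\to X'$, the legs $\hat C(f)\to C(\T_X)$ and $\hat C(f)\to C(\T_{X'})$ have fibres $E(\cone f,X')[-1]$ and $E(X,\cone f)[-2]$, respectively.
\item For $f:X\to X'$ and $g:Y\to Y'$, there is a triangle
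\[
(\fib\chi_{f,g})[1]\to E(\cone f,X')\oplus E(\cone g,Y')\to E(\cone(f\otimes g),X'\otimes_\B Y')\to.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The fibre is the kernel of the surjection $C(\T_{X,Y})\to C(\T_{X\otimes Y})$. It consists of the $C_S$ with $1\in S$, so it is the total complex of
\[
C_{\{1\}}\longrightarrow C_{\{0,1\}}\oplus C_{\{1,2\}}\longrightarrow C_{\{0,1,2\}}.
\]
By \eqref{Eq-Support}, the four terms are the corners of the square, shifted by $0,-1,-1,-2$. All four blocks are of type (b), so they are the indicated maps up to sign.

Statement (2) is Lemma~\ref{Lem-Delete} for $(m,r)=(2,1)$. Statement (3) is the same lemma for $(m,r)=(1,1)$ and $(1,0)$.

(4) The source and the target of $\chi_{f,g}$ both surject onto $C(\T_{X,Y})$. So $\fib\chi_{f,g}$ is the fibre of the induced map of kernels. By Proposition~\ref{Prop-Strict}(2), the first kernel is quasi-isomorphic to the sum of the kernels of $\hat C(f)\to C(\T_X)$ and $\hat C(g)\to C(\T_Y)$. The second is the kernel of $\hat C(f\otimes g)\to C(\T_{X\otimes Y})$. Now apply (3).
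\end{proof}

\begin{remark}
Suppose that $-\otimes_\B^{\mathbf L}Y$ is fully faithful on the derived category of right $\B$-modules. The unit of its adjunction is computed objectwise, so it is also fully faithful on bimodules. Both horizontal maps in Theorem~\ref{Thm-Defect}(1) are then isomorphisms, and $\CC^2_{X,Y}$ is invertible for every $X$.

In general neither constraint is invertible. Let $k$ be a field and let all dg categories be $k$. For $X=Y=k^2$, the fibre of $\CC^2_{X,Y}$ has Euler characteristic $1-4-4+16=9$. For the pair $0\to k\to0$, the fibre of $\CC^v$ is $k[-1]$.
\end{remark}

Finally, we show that no other choice of values on 2-cells can remove the 3-cells.

\begin{theorem}\label{Thm-NoGo}
Suppose that $\D(\A,\B)\ne0$. There is no functor
\[
\Phi:\D(\A,\B)\longrightarrow\MSpan^2\big(C(\A),C(\B)\big)
\]
with $\Phi(X)\cong\CC(X)$ for all $X$. In particular, if $k\ne0$, no lax functor from $\dgCAT^+$ to $\MSpan^2$ or to $\Mspan$ agrees with $\CC$ on objects and 1-cells.
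\end{theorem}

\begin{proof}
Suppose that $\Phi$ exists, and choose $X\ne0$ in $\D(\A,\B)$. Put $V=C(\A)\times C(\B)$, so that $\CC(0)=V$. The identity of the zero bimodule factors through $X$. Hence the identity span of $V$ in $\M_{/V}$ is a composite of two spans
\[
V\leftarrow P\to C(\T_X),\qquad C(\T_X)\leftarrow P'\to V.
\]
The apex $P\times_{C(\T_X)}P'$ of the composite is equivalent to $V$ over $V$, and it maps to $C(\T_X)$ over $V$. So $C(\T_X)\to V$ has a section and is surjective on cohomology.

By \eqref{Eq-Keller}, $\alpha_X$ vanishes on cohomology. But it sends the unit of $HH^0(\A)$ to the identity of $X$. Thus $X=0$ in $\D(\A,\B)$, a contradiction. For the last assertion, take $\A=\B=k$ and use the strict functor $\Mspan\to\MSpan^2$.
\end{proof}

\appendix
\section{The kernel of omitting a bimodule}\label{App}

In this appendix, we prove Lemma~\ref{Lem-Delete}. Put $Q=[m]$ and $J=Q\setminus\{r\}$.

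(1) \emph{Reduction to diagrams of bimodules.} Regard $\T_\sigma$ as $[1]$-graded, with fibres $\A[Q]$ and $\B[Q]$ and bimodule $\X$. An $\A[Q]$-$\B[Q]$-bimodule is the same as a $(Q^\op\times Q)$-diagram of $\A$-$\B$-bimodules. In these terms,
\[
\X(s,t)=\begin{cases}X^t,&s\le t,\\0,&s>t.\end{cases}
\]
Its maps between nonzero terms are identities in the variable $s$ and are given by $\sigma$ in the variable $t$. Let $j^*$ be restriction to $J^\op\times J$, with left adjoint $j_!$.

The kernel of $\hat C(\sigma)\to C(\A)\times C(\B)$ is $C_{\{0,1\}}$. By \eqref{Eq-Support}, it computes $\RHom(\X,\X)[-1]$. The corresponding kernel for $d_r\sigma$ computes $\RHom(j^*\X,j^*\X)[-1]$. The map between them restricts a bimodule map along the inclusion of the bar resolution of $j^*\X$ into $j^*$ of the bar resolution of $\X$. So it represents the map on $\RHom$ induced by $j^*$.

Put $s^+=s$ and $t^-=t$ for $s,t\ne r$, and put $r^+=r+1$ and $r^-=r-1$. The comma category computing $j_!$ at $(s,t)$ has terminal object $(s^+,t^-)$, or is empty if one of these indices lies outside $Q$. Thus $j_!$ is exact, and
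\[
j_!j^*\X(s,t)=\X(s^+,t^-),
\]
with value zero for indices outside $Q$. By adjunction, the kernel in the lemma is
\[
\RHom(\Y,\X)[-1],\qquad\Y:=\cone(j_!j^*\X\to\X).
\]

(2) \emph{The diagram $\Y$.} For $t\ne r$, the map $\X(s^+,t)\to\X(s,t)$ is an isomorphism. So $\Y$ is quasi-isomorphic to the diagram that equals $Y:=\Y(-,r)$ at $t=r$ and vanishes elsewhere. With $L=\cone(X^{r-1}\to X^r)$, we have
\[
Y(s)=0\ \ (s>r),\qquad Y(r)=X^r,\qquad Y(s)=L\ \ (s<r).
\]
In particular $Y(0)=L$. This includes the case $r=0$, because $X^{-1}=0$.

(3) \emph{The derived Hom complex.} Let $P_tY$ be the left Kan extension of $Y$ from $Q^\op\times\{t\}$, and put $P_{m+1}Y=0$. Then $\Y\simeq\cone(P_{r+1}Y\to P_rY)$. Therefore
\[
\RHom(\Y,\X)\simeq\RHom_{Q^\op}(Y,W),\qquad W:=\fib\big(\X(-,r)\to\X(-,r+1)\big).
\]
Since $Y(s)=0$ for $s>r$, the diagram $Y$ is the left Kan extension of its restriction to $[0,r]^\op$. On this subposet, $W$ is constant with value $R=\fib(X^r\to X^{r+1})$. A constant diagram on $[0,r]^\op$ is the right Kan extension of its value at the terminal object $0$. Hence
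\[
\RHom_{Q^\op}(Y,W)\simeq E(Y(0),R)=E(L,R).
\]
As $R=\cone(X^r\to X^{r+1})[-1]$, the kernel is $E\big(L,\cone(X^r\to X^{r+1})\big)[-2]$. \qed

\end{document}
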